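# Milne's motivic conjecture over ramified bases

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with algebraically closed residue field $k$ and absolute ramification index $e$. Let $T$ be a lattice in a semistable representation of $\mathrm{Gal}(K)$ with Hodge–Tate weights in $[0,h]$. We prove that for $eh<p-1$ the crystalline lattice of $T$ is isomorphic to $T\otimes W(k)$ compatibly with *arbitrary* families of tensors, and that there are counterexamples for every $K$ and $h$ with $eh\ge p-1$. For $eh=p-1$ we give a necessary and sufficient condition, and for all $e$ and $h$ we bound the failure. The case $e=h=1$, with an extra hypothesis if $p=2$, is a theorem of Vasiu. Our main tool is a contraction argument that confines a Frobenius-fixed arc in a Grassmannian to a single orbit.

## 1. Introduction

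Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Put $W:=W(k)$ and $B:=W[\frac1p]$, and write $\sigma$ for their Frobenius. We fix an extension $K$ of $B$ of finite degree $e$, with ring of integers $O_K$ and absolute Galois group $\mathrm{Gal}(K)$. We also fix a uniformizer $\pi$, with minimal polynomial $E\in W[u]$. The ring $\mathfrak S:=W[[u]]$ carries the lift $\varphi$ of $\sigma$ with $\varphi(u)=u^p$.

For a finite free module $P$, put $\mathcal T(P):=\bigoplus_{a,b\ge0}P^{\otimes a}\otimes P^{*\otimes b}$. As in [Va], an isomorphism $(P,(w_\alpha))\simeq(P',(w'_\alpha))$, where the tensors may have denominators $p^j$, is a linear isomorphism $P\simeq P'$ that takes each $w_\alpha$ to $w'_\alpha$.

**1.1. On Galois lattices endowed with tensors.** Let $h\ge1$. Let $T$ be a stable $\mathbb Z_p$-lattice in a semistable representation $V$ of $\mathrm{Gal}(K)$ with Hodge–Tate weights in $[0,h]$; here $\mathbb Q_p(-1)$ has weight $1$. Let $(v_\alpha)$ be any family of Galois invariant elements of $\mathcal T(V)$, and let $G\subset GL_V$ be its stabilizer.

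Kisin attaches to $T$ a free $\mathfrak S$-module $\mathfrak M$ with Frobenius, and to $v_\alpha$ a tensor $s_\alpha\in\mathcal T(\mathfrak M)[\frac1p]$. We call
$$M:=\sigma^*(\mathfrak M/u\mathfrak M)\subset D_{\rm st}(V)$$
the *crystalline lattice* of $T$. The tensor $t_\alpha\in\mathcal T(M)[\frac1p]$ induced by $s_\alpha$ corresponds to $v_\alpha$ under Fontaine's comparison. There are two main examples.

- If $T=H^1(D)$ is the dual of the Tate module of a $p$-divisible group $D$ over $O_K$, then $h=1$ and $M$ is the Dieudonné module of $D_k$.
- Let $X$ be proper and smooth over $O_K$, with $H^i_{\rm crys}(X_k/W)$ and $H^{i+1}_{\rm crys}(X_k/W)$ torsion free. For $T=H^i_{\text{ét}}(X_{\bar K},\mathbb Z_p)$ we can take $h=i$, and $M=H^i_{\rm crys}(X_k/W)$ by [BMS, Thm. 14.6 (iii)].

Let $T_0\subset T$ be the Galois invariants. Let $T_h$ be the largest quotient of $T$ that is a sum of copies of $\mathbb Z_p(-h)$. We consider two direct summands of $\mathrm{End}(T)$:
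$$\mathfrak g:=\mathrm{Lie}(G)\cap\mathrm{End}(T),\qquad \mathfrak n:=\mathrm{Hom}(T_h,T_0).$$

**1.1.1. Definition.** The *property (S)* holds if $\mathrm{End}(T)/(\mathfrak g+\mathfrak n)$ is torsion free.

**1.2. Main Theorem.** *Consider the following two statements:*

**(i)** *there is an isomorphism $(\mathfrak M,(s_\alpha))\simeq(T\otimes_{\mathbb Z_p}\mathfrak S,(v_\alpha))$;*

**(ii)** *there is an isomorphism $(M,(t_\alpha))\simeq(T\otimes_{\mathbb Z_p}W,(v_\alpha))$.*

**(a)** *If $eh<p-1$, then both hold.*

**(b)** *If $eh=p-1$, then each of them is equivalent to the property (S).*

**(c)** *For every $K$ and $h$ with $eh\ge p-1$, statement (ii) fails for some crystalline $T$ endowed with a single projector.*

Statement (i) implies (ii) by base change. Likewise it implies the analogue of (ii) for the de Rham lattice $\varphi^*\mathfrak M/E\varphi^*\mathfrak M$.

**1.3. Corollary.** *Let $D$ be a $p$-divisible group over $O_K$ and let $T=H^1(D)$.*

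**(a)** *Suppose $e\le p-1$. Then (ii) holds if and only if $e<p-1$ or (S) holds. In that case $H^1_{\rm dR}(D/O_K)$ and $T\otimes O_K$ are also isomorphic compatibly with the tensors.*

**(b)** *Suppose $e=p-1$, and let $D^\circ$ be the identity component of $D$. Then (ii) always holds for $D/D^\circ[p]$. For $D$ itself, there is an isomorphism $\rho:(M[\frac1p],(t_\alpha))\simeq(T\otimes B,(v_\alpha))$ with $pT\otimes W\subset\rho(M)\subset T\otimes W$.*

For larger $eh$ we have the following bounds.

**1.4. Theorem.** *Let $e$ and $h$ be arbitrary.*

**(a)** *Put $c:=h\sum_{j\ge1}\min(1,eh/p^j)$, so that $c<h(\log_p(eh)+2)$. There are a finite extension $B'$ of $B$, with valuation ring $W'\ni p^c$, and an isomorphism $\rho:(M\otimes B',(t_\alpha))\simeq(T\otimes B',(v_\alpha))$ such that*
$$p^cT\otimes W'\subset\rho(M\otimes W')\subset T\otimes W'.$$
*For $h=1$ and $K=B(\zeta_{p^s})$ the constant $c$ is optimal.*

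**(b)** *There is an integer $c'$, depending only on $p$, $e$, $h$, and the rank of $T$, for which some isomorphism $\rho:(M[\frac1p],(t_\alpha))\simeq(T\otimes B,(v_\alpha))$ satisfies*
$$p^{c'}T\otimes W\subset\rho(M)\subset p^{-c'}T\otimes W.$$

Our constant $c'$ is not effective. We do not know whether one can always take $W'=W$ in (a).

**1.5. On literature and motivation.** Milne conjectured (ii) for Hodge cycles on abelian schemes over $W$, in the case when the closure of $G$ in $GL_T$ is reductive. Vasiu proved it for arbitrary tensors on $p$-divisible groups over $W$ [Va, Thm. 1.2]. For $p=2$ he assumed the property (EC): $D$ is the sum of a connected group and a group with connected dual. The other results known to us are of three kinds.

- For $p>2$, [Va, Thm. 5.4] treats $p$-divisible groups over $O_K$ whose Hodge filtration lifts, compatibly with the tensors, to the divided power hull of $\mathfrak S\to O_K$. This hypothesis already fails for the Lubin–Tate group of a ramified field with its endomorphisms.
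- Dorat [Do, Thm. 3] treats crystalline lattices for $e=1$ and $p>2$, with a smooth closed subgroup scheme of $GL_T$ and $h\le(p-2)/2$. He relaxes the last bound under further hypotheses.
- For all $e$ and $h$, Kisin [Ki2, Prop. 1.3.4] treats reductive group schemes. The extension theorem for torsors that underlies his result was carried over to parahoric group schemes by Kisin and Pappas [KP, Prop. 1.4.3] and by Anschütz [An, Cor. 1.2].

In the Main Theorem nothing is assumed about $G$, about its integral model, or about the Hodge filtration. Corollary 1.3 with $p=2$ and $e=1$ settles the case left open in [Va, Thm. 1.2].

The threshold $p-1$ and bounds logarithmic in $e$ are familiar from the linear theory of finite flat group schemes and torsion representations; see [Ra], [Bo], [Li], and [VZ]. Linear arguments apply only to tensors of small degree, because weights add up in tensor products. The example that proves 1.2 (c) uses the mechanism of [Va, Fact 5.6.1]; see [CGM] for related failures of exactness.

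**1.6. On contents.** The proof has three steps.

1. If $eh<p-1$, statement (i) passes from one stable lattice of $V$ to all the others (Section 3). Only the weights of $V$ enter, not those of its tensor powers.
2. After an extension of coefficients, some stable lattice satisfies (i) (Subsection 4.1). This rests on Kisin's argument for reductive groups.
3. The extension of coefficients is removed by applying the first step to a sequence of orders (Subsection 4.2).

The estimate (3) below is standard in the theory of Kisin varieties, cf. [PR, Sect. 2]. Group smoothenings were used in this context in [Va, Cor. 4.5]. Section 2 collects the tools, and Section 5 proves Theorem 1.4.

## 2. Preliminaries

**2.1. Conventions and notations.** Let $\mathcal O$ be the completed strict henselization of $\mathfrak S_{(p)}$. It is a discrete valuation ring with uniformizer $p$, and its residue field $\Omega$ is a separable closure of $k((u))$. Both $\varphi$ and $d/du$ extend to $\mathcal O$. We have $\mathcal O^{\varphi=1}=\mathbb Z_p$ and $\mathcal O\cap\mathfrak S[\frac1p]=\mathfrak S$. We fix $\mathfrak t\in\mathcal O^\times$ with $\varphi(\mathfrak t)=E\mathfrak t$.

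The group $\Gamma:=\mathrm{Gal}(\Omega/k((u)))$ acts on $\mathcal O$. We identify it with the absolute Galois group of $K_\infty:=\bigcup_jK(\pi^{1/p^j})$. Unless we say otherwise, "stable" means $\Gamma$-stable.

**2.2. Breuil–Kisin modules.** A *Breuil–Kisin module* is a finite free $\mathfrak S$-module $\mathfrak N$ with an isomorphism $\varphi^*\mathfrak N[\frac1E]\simeq\mathfrak N[\frac1E]$. Its lattice $L:=(\mathfrak N\otimes\mathcal O)^{\varphi=1}$ is a representation of $\Gamma$, and $L\otimes\mathcal O=\mathfrak N\otimes\mathcal O$. We say that $L[\frac1p]$ has *finite height*. It has *height in $[a,b]$* if the Frobenius matrix $A$ is such that $E^{-a}A$ and $E^bA^{-1}$ have entries in $\mathfrak S$. We use the following known facts.

**(a)** Finite height representations are closed under sums, tensor products, duals, and subquotients. The rule $V=L[\frac1p]\mapsto\mathfrak M(V):=\mathfrak N[\frac1p]$ is a well-defined exact tensor functor. For every stable lattice $L\subset V$,
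$$\mathfrak M(L):=\mathfrak M(V)\cap(L\otimes\mathcal O)$$
is the unique Breuil–Kisin module with lattice $L$. Height bounds depend only on $V$ and pass to subquotients. See [Fo, B.1], [Ki1, 2.1.12 and 2.1.15], and [BMS, Prop. 4.3].

**(b)** A semistable representation $V$ with weights in $[0,h]$ has height in $[0,h]$, and $\sigma^*(\mathfrak M(V)/u)=D_{\rm st}(V)$ as tensor functors to isocrystals [Ki1]. In Subsection 1.1 we have $\mathfrak M=\mathfrak M(T)$.

**(c)** For every $p$, the functor $D\mapsto\mathfrak M(H^1(D))$ is an antiequivalence from $p$-divisible groups over $O_K$ to Breuil–Kisin modules of height in $[0,1]$. The values of the Dieudonné crystal on $W$ and on $O_K$ are the base changes of $\varphi^*\mathfrak M(H^1(D))$. See [Ki1], [Kim], and [Ki3, Thm. 1.1.6].

We write $N(L):=\mathfrak M(L)/u$ and $N(V):=\mathfrak M(V)/u$. As $\sigma$ is bijective, statement 1.2 (ii) is equivalent to the same statement for $N(T)$.

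**2.3. Extremal slopes.** Let $V$ have height in $[a,b]$ and let $L\subset V$ be a stable lattice. The operator $\psi:=E^{-a}\varphi$ preserves $\mathfrak M(L)$. By Fitting's lemma, $N(L)$ is the direct sum of a part on which $\psi$ is bijective and a part on which it is topologically nilpotent. The first is the part of slope $a$. It equals $N(L)^{\psi=1}\otimes W$, because $k=\bar k$.

As $\psi$ contracts $u\mathfrak M(L)$ for the $u$-adic topology, the map $\mathfrak M(L)^{\psi=1}\to N(L)^{\psi=1}$ is bijective. Hence
$$L^\flat:=\mathfrak t^{-a}\,\mathfrak M(L)^{\psi=1}$$
is a stable, saturated submodule of $L$, and $\mathfrak M(L^\flat)$ is a direct summand of the $\mathfrak S$-module $\mathfrak M(L)$. Moreover $N(L^\flat)$ is the part of slope $a$ of $N(L)$, and $N(L^\flat)\simeq L^\flat\otimes W$ functorially. The functor $V\mapsto V^\flat:=L^\flat[\frac1p]$ is exact.

From now on $V$ has height in $[0,h]$. Put $V_0:=V^\flat$, formed with $a=0$, and put $\mathfrak n_L:=\mathrm{End}(L)^\flat$, formed with $a=-h$. The slope $-h$ occurs neither in $\mathrm{Hom}(V_0,V)$ nor in $\mathrm{Hom}(V,V/V_0)$. Therefore
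$$\mathfrak n_L(V)\subset V_0,\qquad\mathfrak n_L(V_0)=0.\tag{1}$$
In particular, every element of $N(\mathfrak n_L)$ has square zero.

Let $\mathrm{pr}$ be the projector of $\mathrm{End}\,N(V)$ onto its part of slope $-h$. It maps $\mathrm{End}\,N(L)$ onto $N(\mathfrak n_L)$, and it preserves every sub-isocrystal.

In the setting of Subsection 1.1 we have $\mathfrak n_T=\mathfrak n$. Indeed, the part of slope $0$ of $D_{\rm st}(V)$ is killed by the monodromy operator, and its filtration is trivial by weak admissibility. It thus comes from a trivial subrepresentation, so $T_0=T\cap V_0$. Applying this also to $V^*(-h)$, we see that $N(\mathfrak n)[\frac1p]$ is the whole part of slope $-h$.

**2.4. Frames.** Let $G\subset GL_V$ be any closed subgroup that contains the image of $\Gamma$. By 2.2 (a), the tensor isomorphisms from the forgetful functor on $\mathrm{Rep}(G)$ to $\mathfrak M(\cdot)$ form a $G$-torsor
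$$\mathcal P_G\subset\mathrm{Isom}(V\otimes\mathfrak S[\tfrac1p],\mathfrak M(V))$$
over $\mathfrak S[\frac1p]$. If $G$ is the stabilizer of $(v_\alpha)$, then $\mathcal P_G$ consists of the isomorphisms that take each $v_\alpha$ to $s_\alpha$. The equality $V\otimes\mathcal O=\mathfrak M(V)\otimes\mathcal O$ is a point $y\in\mathcal P_G(\mathcal O[\frac1p])$.

A *$G$-frame* is a section $\rho\in\mathcal P_G(\mathfrak S[\frac1p])$. We put $Y:=\rho^{-1}y\in G(\mathcal O[\frac1p])$. The Frobenius matrix in the frame is
$$A=Y\varphi(Y)^{-1}\in G(\mathfrak S[\tfrac1{pE}]).$$

**2.4.1. Definition.** A $G$-frame $\rho$ is *adapted* to a stable lattice $L$ if $\rho(L\otimes\mathfrak S)=\mathfrak M(L)$, or equivalently if $Y(L\otimes\mathcal O)=L\otimes\mathcal O$. If such a frame exists, we say that $L$ is *$G$-trivial*.

Thus statement 1.2 (i) says that $T$ is $G$-trivial.

**2.4.2. Lemma.** *The Zariski closure $G_0$ of the image of $\Gamma$ in $GL_V$ is connected.*

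*Proof:* Let $V'$ be the algebra of functions on $G_0/G_0^\circ$. Then $\mathfrak M(V')$ and $\varphi^*\mathfrak M(V')$ are finite étale $\mathfrak S[\frac1p]$-algebras, and Frobenius is an algebra isomorphism between them away from $E$. By normality it is an isomorphism everywhere. So $V'$ has height in $[0,0]$. By Subsection 2.3 we get $V'=\mathfrak M(V')^{\varphi=1}$, on which $\Gamma$ acts trivially. Thus $G_0=G_0^\circ$. $\square$

**2.5. An obstruction.** Let $\beta$ be a basis of $\mathfrak M(V)$ with Frobenius matrix $A$. Let $\theta(\beta)\in\mathrm{End}\,N(V)$ have matrix $A'(0)A(0)^{-1}$ in this basis, where $A'=dA/du$. For an invertible matrix $g$ over $\mathfrak S[\frac1p]$, the matrix $\varphi(g)$ is constant modulo $u^2$. Hence
$$\theta(\beta g)=\theta(\beta)-g'(0)g(0)^{-1},\tag{2}$$
the last term being read in the basis $\beta$. For a $G$-frame $\rho$ we have $\theta(\rho)\in N(\mathrm{Lie}\,G)$.

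**2.5.1. Definition.** A stable lattice $L$ is *$G$-unobstructed* if
$$\mathrm{pr}\,\theta(\beta)\in N(\mathfrak n_L)+N(\mathrm{Lie}\,G)$$
for a basis $\beta$ of $\mathfrak M(L)$. By (2), the choice of $\beta$ does not matter.

## 3. Arcs in Grassmannians

**3.1. The setting.** Let $L$ and $L'$ be stable lattices in $V$ with $pL\subset L'\subset L$. Let $\mathcal G$ be a smooth affine group scheme over $\mathbb Z_p$ that acts linearly on $L$. Suppose we are given an isomorphism $\rho:L\otimes\mathfrak S\simeq\mathfrak M(L)$ such that $\rho^{-1}y$ is the image of a point $Y\in\mathcal G(\mathcal O)$. We use $\rho$ as an identification, and we put $A:=Y\varphi(Y)^{-1}$.

Let $R:=k[[u]]$. Let $\mathrm{Gr}$ be the Grassmannian over $\mathbb F_p$ of subspaces of $L/pL$ of the same dimension as $\ell:=L'/pL$. By 2.2 (a),
$$x:=\mathfrak M(L')/p\mathfrak M(L)$$
is the intersection of $L\otimes R$ with $Y(\ell\otimes\Omega)$, and it spans the latter. So $x\in\mathrm{Gr}(R)$, and $x=Y\ell$ in $\mathrm{Gr}(\Omega)$.

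The closed point of $x$ is $x_0=N(L')/pN(L)\in\mathrm{Gr}(k)$; we also view $x_0$ as a constant arc. Choose $X\in\mathrm{End}(L)\otimes\mathfrak S$ with $x_0=(1+uX)x$. Equivalently,
$$(1+uX)\,\mathfrak M(L')=N(L')\otimes_W\mathfrak S.$$

**3.2. Basic Theorem.** *Suppose that either $eh<p-1$, or $eh=p-1$ and the following condition holds:*

**(∗)** *for every $j\ge0$ we can write $\psi^j(\mathrm{pr}\,X(0))=Z_1+Z_2$ in $\mathrm{End}\,N(L)$, where $Z_1$ preserves $N(L')$ and $1+WZ_2$ lies in the image of $\mathcal G(W)$.*

*Then there is $g\in\mathcal G(\mathfrak S)$ with $g(L'\otimes\mathfrak S)=\mathfrak M(L')$.*

*Proof:* **Step 1: a contraction.** Define a self-map of $\mathrm{Gr}(R)=\mathrm{Gr}(k((u)))$ by $\Phi(z):=A\varphi(z)$. As $x=Y\ell$ and $\ell$ is defined over $\mathbb F_p$, we have $\Phi(x)=x$.

The arcs congruent to $x$ modulo $u^m$, for $m\ge1$, are those of the form $(1+u^mC)x$ with $C\in\mathrm{End}(L)\otimes\mathfrak S$. The matrix $\psi(C)=E^hA\varphi(C)A^{-1}$ is integral, and $E\equiv u^e$ modulo $p$. Therefore
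$$\Phi\big((1+u^mC)x\big)=\big(1+u^{pm-eh}\psi(C)\big)x.\tag{3}$$
We have $pm-eh\ge m$. The inequality is strict if $m\ge2$ or if $eh<p-1$.

**Step 2: the orbit of $x_0$ is stable under Frobenius.** Let $\Sigma\subset\mathrm{Gr}_k$ be the reduced $\mathcal G_k$-orbit of $x_0$, and let $\bar\Sigma$ be its closure. The conjugate $\sigma(\Sigma)$ is the orbit of $\sigma(x_0)$, and it has the same dimension as $\Sigma$.

The generic point of the arc $\Phi(x_0)=A\sigma(x_0)$ lies in $\sigma(\Sigma)$. By (3), its closed point is $x_0$. So $\Sigma$ lies in the closure of $\sigma(\Sigma)$. The boundary of an orbit has smaller dimension than the orbit, and thus $\Sigma=\sigma(\Sigma)$. It follows that $\Phi$ preserves $\bar\Sigma(k((u)))=\bar\Sigma(R)$.

**Step 3: the arc $x$ lies in $\Sigma$.** We first find $z\in\bar\Sigma(R)$ with $z\equiv x$ modulo $u^2$. If $eh<p-1$, we take $z:=\Phi(x_0)$.

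If $eh=p-1$, then (3) gives $\Phi^j(x_0)=(1+u\psi^j(X))x$. For large $j$ we have $\psi^j(X(0))\equiv\psi^j(\mathrm{pr}\,X(0))=Z_1+Z_2$ modulo $p$. The matrices $1+tZ_2$ with $t\in k$ preserve $\bar\Sigma$, and so $1-uZ_2$ preserves $\bar\Sigma(R)$. We take $z:=(1-uZ_2)\Phi^j(x_0)$. As $Z_1$ preserves $x_0$, we get $z\equiv(1+uZ_1)x\equiv x$ modulo $u^2$.

In both cases $\Phi^i(z)\in\bar\Sigma(R)$, and $\Phi^i(z)\equiv x$ modulo $u^{i+2}$ by (3). Thus $x\in\bar\Sigma(R)$. Its closed point lies in the open subscheme $\Sigma$, so $x\in\Sigma(R)$. As $x=Y\ell$, the orbit $\Sigma$ is also the orbit of $\ell$.

**Step 4: lifting to $\mathcal G$.** Let $S\subset\mathcal G_k$ be the stabilizer of $\ell$; it may be non-reduced. The orbit map factors as
$$\mathcal G_k\to\mathcal G_k/S_{\rm red}\to\Sigma.$$
The first map is smooth and surjective. The second is finite and radicial.

The image of $Y$ in $(\mathcal G_k/S_{\rm red})(\Omega)$ is the only point above $x$. It is therefore fixed by $\Gamma$, and so it is defined over $k((u))$. By finiteness it is defined over $R$. As $R$ is strictly henselian, it lifts to $\mathcal G(R)$. As $\mathcal G$ is smooth, it lifts further to some $g\in\mathcal G(\mathfrak S)$.

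We have $g\ell=x$. Taking inverse images in $L\otimes\mathfrak S$ gives $g(L'\otimes\mathfrak S)=\mathfrak M(L')$. $\square$

**3.3. Application to isogenies.** Let $G$ be as in Subsection 2.4, and let $L\subset V$ be a lattice. Let $\mathcal G_L$ be the group smoothening of the schematic closure of $G$ in $GL_L$. It is a smooth affine group scheme over $\mathbb Z_p$ with generic fibre $G$, and
$$\mathcal G_L(\Lambda)=G(\Lambda[\tfrac1p])\cap GL(L\otimes\Lambda)\quad\text{for }\Lambda\in\{W,\mathcal O\}.\tag{4}$$
See [BLR, Sect. 7.1, Thm. 5 and Sect. 3.6]; both rings have ramification index $1$ over $\mathbb Z_p$ in the sense used there.

**3.3.1. Lemma.** *Let $pL\subset L'\subset L$ be stable lattices, with $L$ being $G$-trivial. Then $L'$ is $G$-trivial in each of the following cases:*

**(a)** *$eh<p-1$;*

**(b)** *$eh=p-1$ and $\mathfrak n_L\subset\mathfrak n_{L'}$;*

**(c)** *$eh=p-1$, $\mathfrak n_{L'}\subset\mathfrak n_L$, and $L'$ is $G$-unobstructed.*

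*Proof:* Let $\rho$ be a frame adapted to $L$. By (4) we are in the setting 3.1 with $\mathcal G=\mathcal G_L$. If $g$ is as in Theorem 3.2, then $\rho g$ is adapted to $L'$. So we only have to check (∗) in the cases (b) and (c).

In case (b), every element of $N(\mathfrak n_L)$ preserves $N(L')$, and we take $Z_2=0$.

In case (c), $\mathfrak M(L')$ has a basis $\beta=\rho\,(1+uX)^{-1}g_0$ with $g_0$ constant. By (2), $\theta(\beta)=\theta(\rho)+X(0)$. Hence
$$\mathrm{pr}\,X(0)\in N(\mathfrak n_{L'})+N(\mathrm{Lie}\,G).$$
Both summands are stable under $\psi$. So $\psi^j(\mathrm{pr}\,X(0))=Z_1+Z_2$, with $Z_1\in N(\mathfrak n_{L'})\subset N(\mathfrak n_L)$ and $Z_2\in N(\mathrm{Lie}\,G)=\mathrm{Lie}(G)\otimes B$.

It follows that $Z_2\in N(\mathfrak n_L)$, and so $Z_2^2=0$. For $t\in W$, the matrix $1+tZ_2=\exp(tZ_2)$ belongs to $G(B)$ and to $GL(L\otimes W)$. By (4) it belongs to $\mathcal G_L(W)$. $\square$

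**3.3.2. Proposition.** *Suppose that $V$ contains a $G$-trivial lattice $L_1$. If $eh<p-1$, then every stable lattice is $G$-trivial. If $eh=p-1$, then every $G$-unobstructed lattice is $G$-trivial.*

*Proof:* Let $L$ be the given lattice. After scaling $L_1$ we can assume $L\subset L_1$. If $eh<p-1$, we apply Lemma 3.3.1 (a) along the chain $L+p^jL_1$.

Let $eh=p-1$, and put $P:=L_1\cap V_0$. The lattices $L+P+p^jL_1$ descend from $L_1$ to $L+P$, and all of them meet $V_0$ in $P$. By (1), their modules $\mathfrak n$ increase with $j$. So $L+P$ is $G$-trivial by Lemma 3.3.1 (b).

The lattices $\Lambda_j:=L+p^jP$ descend from $L+P$ to $L$. By (1), the modules $\mathfrak n_{\Lambda_j}$ decrease with $j$ and contain $\mathfrak n_L$. By Subsection 2.3 we can write $\mathfrak M(L)=((L\cap V_0)\otimes\mathfrak S)\oplus\mathfrak C$ with $\mathfrak C$ free. Then
$$\mathfrak M(\Lambda_j)=((\Lambda_j\cap V_0)\otimes\mathfrak S)\oplus\mathfrak C,$$
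because the right side is free and spans both $\mathfrak M(V)$ and $\Lambda_j\otimes\mathcal O$. So $\mathfrak M(\Lambda_j)$ and $\mathfrak M(L)$ have bases that differ by a constant matrix. By (2), each $\Lambda_j$ is $G$-unobstructed, and Lemma 3.3.1 (c) ends the proof. $\square$

## 4. Proof of the Main Theorem

**4.1. A first trivial lattice.** Let $V$ and $G$ be as in Subsection 2.4. For a finite extension $F$ of $\mathbb Q_p$, we view $V\otimes F$ as a $\mathbb Q_p$-representation of $\Gamma$; it has height in $[0,h]$. Put $H:=\mathrm{Res}_{F/\mathbb Q_p}G_F$ and $\mathfrak S_F:=\mathfrak S\otimes_{\mathbb Z_p}O_F$. The $H$-frames of $V\otimes F$ are the elements of $\mathcal P_G(\mathfrak S_F[\frac1p])$.

**4.1.1. Proposition.** *For arbitrary $e$ and $h$, there is an $F$ such that $V\otimes F$ contains an $H$-trivial lattice.*

*Proof:* We can assume $G=G_0$. By Lemma 2.4.2 we can write $G=U\rtimes J$, with $U$ unipotent and $J$ connected reductive.

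The image of $\Gamma$ in $J(\mathbb Q_p)$ is compact. So it lies in $\mathcal J(O_F)$ for some $F$ and some reductive model $\mathcal J$ of $J_F$ over $O_F$. Indeed, it fixes a point of the building with rational coordinates, and such a point becomes hyperspecial over a finite extension; cf. [BHKT, Thm. 4.8].

We now follow [Ki2, Prop. 1.3.4]. The ring $\mathfrak S_F$ is a product of complete regular local rings of dimension $2$ with residue field $k$. For a representation $\Lambda$ of $\mathcal J$ on a finite free $O_F$-module, $\mathfrak M(\Lambda)$ is free over $\mathfrak S$ and hence projective over $\mathfrak S_F$.

The functor $\Lambda\mapsto\mathfrak M(\Lambda)$ is an exact tensor functor away from the closed points, since it is so over $\mathfrak S_F[\frac1p]$ and over $\mathcal O\otimes O_F$. There it defines a $\mathcal J$-torsor. Reductive torsors extend over the closed points of a regular scheme of dimension $2$ [CS, Thm. 6.13], and the extension is trivial by Hensel's lemma. We get a section $\bar\rho$ of $\mathcal P_G/U$ over $\mathfrak S_F[\frac1p]$ that differs from the image of $y$ by an element $Y_J\in\mathcal J(\mathcal O\otimes O_F)$.

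Torsors under $U$ over affine $\mathbb Q_p$-schemes are trivial. So $\bar\rho$ lifts to $\rho\in\mathcal P_G(\mathfrak S_F[\frac1p])$, and $Y=\rho^{-1}y=Y_UY_J$ with $Y_U\in U(\mathcal O\otimes F)$.

Choose a $J_F$-stable decomposition $V\otimes F=\bigoplus_{i\ge1}V_i$ with $(U-1)V_i\subset\bigoplus_{j<i}V_j$. Choose $\mathcal J$-stable lattices $\Lambda_i\subset V_i$, and put $L_1:=\bigoplus_ip^{mi}\Lambda_i$. Then $Y_J$ stabilizes $L_1\otimes\mathcal O$, and for $m\gg0$ so does $Y_U$. Hence $y(L_1\otimes\mathcal O)=\rho(L_1\otimes\mathcal O)$.

This module is $\Gamma$-stable, since $\rho$ is defined over $\mathfrak S[\frac1p]$. Taking $\varphi$-invariants shows that $L_1$ is stable. The frame $\rho$ is adapted to it. $\square$

**4.2. Theorem.** *Let $V$ be a representation of $\Gamma$ of height in $[0,h]$. Let $G\subset GL_V$ be a closed subgroup that contains the image of $\Gamma$, and let $T\subset V$ be a stable lattice. If $eh<p-1$, or if $eh=p-1$ and $T$ is $G$-unobstructed, then $T$ is $G$-trivial.*

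*Proof:* Take $F$ as in Proposition 4.1.1. For $m\ge1$ consider the order $O_m:=\mathbb Z_p+p^mO_F$. The lattice $T\otimes O_m\subset V\otimes F$ is stable, and its Breuil–Kisin module is $\mathfrak M(T)\otimes O_m$.

If $T$ is $G$-unobstructed, then $T\otimes O_m$ is $H$-unobstructed. Indeed, a product basis has invariant $\theta(\beta)\otimes1$, and we have $\mathfrak n_T\otimes1\subset\mathfrak n_{T\otimes O_m}$ and $\mathrm{Lie}(G)\otimes1\subset\mathrm{Lie}(H)$. So in both cases $T\otimes O_m$ is $H$-trivial, by Proposition 3.3.2.

Let $\mathcal Z$ be the schematic closure of $\mathcal P_G$ in $\mathrm{Isom}(T\otimes\mathfrak S,\mathfrak M(T))$. An $H$-frame adapted to $T\otimes O_m$ is a point of $\mathcal Z(\mathfrak S\otimes O_m)$. The ring homomorphism
$$O_m\to O_m/p^mO_F=\mathbb Z/p^m$$
now shows that $\mathcal Z(\mathfrak S/p^m)\ne\emptyset$ for all $m$.

The scheme $\mathcal Z$ is affine of finite type over the noetherian, $p$-adically complete ring $\mathfrak S$, and it is smooth over $\mathfrak S[\frac1p]$. By Elkik's theorem [El, Thm. 1], such a scheme has a section once it has a point modulo a sufficiently high power of $p$. A section of $\mathcal Z$ is a $G$-frame adapted to $T$. $\square$

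This proves 1.2 (a).

**4.3. Proof of 1.2 (b).** We show that (ii) implies (S), and that (S) implies that $T$ is $G$-unobstructed. By Theorem 4.2 this suffices.

The group $G$ is the stabilizer of finitely many of the $v_\alpha$. After scaling, they form one vector $v$ in a finite sum $P$ of modules $T^{\otimes a}\otimes T^{*\otimes b}$. Let $s\in\mathfrak M(P)$ correspond to $v$. The Lie algebra action gives a $\Gamma$-equivariant map $f:\mathrm{End}(T)\to P$, $Z\mapsto Zv$. Its kernel is $\mathfrak g$, so it factors as
$$\mathrm{End}(T)\xrightarrow{\ q\ }Q:=\mathrm{End}(T)/\mathfrak g\xrightarrow{\ \iota\ }P.$$
We form $Q^\flat$ with $a=-h$. It is saturated in $Q$, and $q(\mathfrak n)$ has finite index in it. Thus
$$\text{(S) holds}\iff q(\mathfrak n)=Q^\flat\iff N(q)(N(\mathfrak n))=N(Q^\flat).\tag{5}$$

Assume (ii). Let $r$ be the rank of $Q$, and let $p^d$ be the exact power of $p$ that divides $\wedge^rf$. Then $p^d$ divides $\wedge^r\iota$, and so it divides $\wedge^rN(\iota)$. By (ii), the map $N(f)$ is isomorphic to $f\otimes1_W$. Hence $p^{d+1}$ does not divide $\wedge^rN(f)$.

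It follows that $\wedge^rN(q)$ is non-zero modulo $p$, that is, $N(q)$ is surjective. Passing to the parts of slope $-h$ gives (S), by (5).

Assume (S). Choose a basis of $T$ and a basis $\beta$ of $\mathfrak M$, and let $Y\in GL_n(\mathcal O)$ be the matrix of $y$. In coordinates we have $s=Yv$ and $s=A\varphi(s)$.

Differentiating the first equation gives $s'=(Y'Y^{-1})s$. So the element $s'$ of $\mathfrak M(P)$ lies in $\iota(Q)\otimes\mathcal O$, and therefore in $\mathfrak M(\iota)(\mathfrak M(Q))$ by 2.2 (a). Differentiating the second equation at $u=0$ gives
$$s'(0)=\theta(\beta)s(0)=N(f)(\theta(\beta)).$$
As $N(\iota)$ is injective, we conclude that $N(q)(\theta(\beta))\in N(Q)$. Hence
$$N(q)(\mathrm{pr}\,\theta(\beta))\in N(Q^\flat)=N(q)(N(\mathfrak n)).$$
The kernel of $N(q)[\frac1p]$ is $N(\mathrm{Lie}\,G)$. So $T$ is $G$-unobstructed. $\square$

**4.4. Proof of 1.2 (c).** Write $E=u^e+p\gamma$ with $\gamma\in\mathfrak S^\times$. For $0\le a\le e$, let $\mathfrak N_a$ have a basis $b_1,b_2$ with
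$$\varphi(b_1)=u^ab_1-b_2,\qquad\varphi(b_2)=p\gamma b_1+u^{e-a}b_2.$$
The determinant is $E$, so $\mathfrak N_a$ has height in $[0,1]$.

Define $\lambda_a:\mathfrak N_a\to k[[u]]$ by $b_1\mapsto1$ and $b_2\mapsto0$. It satisfies $\lambda_a\varphi=u^a\varphi\lambda_a$, and its kernel is again a Breuil–Kisin module of height in $[0,1]$. By 2.2 (c), the lattice $L_a$ of $\mathfrak N_a$ is crystalline with weights in $\{0,1\}$, and $\mathrm{Ker}(\lambda_a)$ gives a $\mathrm{Gal}(K)$-stable sublattice $L_a'$ of index $p$.

As $eh\ge p-1$, we can write $p-1=a_1+\dots+a_h$ with $0\le a_i\le e$. Put $L:=\bigotimes_iL_{a_i}$ and
$$\lambda:=u\cdot\bigotimes_i\lambda_{a_i}:\mathfrak M(L)\to k[[u]].$$
Then $\lambda\varphi=\varphi\lambda$. So $\lambda$ induces a $\Gamma$-invariant surjection $\bar\lambda:L\to\mathbb F_p$, which factors through the line $\bigotimes_iL_{a_i}/L'_{a_i}$.

The group $\mathrm{Gal}(K)$ acts on this line by a character of order prime to $p$ that is trivial on $\Gamma$. The finite subextensions of $K_\infty/K$ have $p$-power degree, so the character is trivial. Thus
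$$T:=\{(l,z)\in L\oplus\mathbb Z_p\mid\bar\lambda(l)\equiv z\bmod p\}$$
is a crystalline lattice with weights in $[0,h]$. Its Breuil–Kisin module is
$$\mathfrak M(T)=\{(m,z)\in\mathfrak M(L)\oplus\mathfrak S\mid\lambda(m)\equiv z\bmod p\}.$$
As $u$ divides $\lambda$, we get $N(T)=N(L)\oplus pW$. The projector onto the second summand preserves $N(T)$ but not $T$. So (ii) fails. $\square$

**4.5. Proof of Corollary 1.3.** Part (a) follows from the Main Theorem and 2.2 (c).

For (b), put $L:=T+p^{-1}T_0$. Up to scaling, it is $H^1(D/D^\circ[p])$. We have $\mathfrak n_L=p^{-1}\mathfrak n_T$. For a basis $\beta$ of $\mathfrak M(T)$ we have $\theta(\beta)\in p^{-1}\mathrm{End}\,N(T)$, since $h=1$.

As in the proof of Proposition 3.3.2, we can choose $\beta$ so that it differs from a basis of $\mathfrak M(L)$ by a constant matrix. So $L$ is $G_0$-unobstructed, and hence it is $G_0$-trivial by Theorem 4.2. This proves the first assertion.

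Fix a $G_0$-frame adapted to $L$, and form $\mathcal G_L$ for $G_0$. It normalizes the vector group scheme $\mathcal U:=1+\mathfrak n_L$. We apply Theorem 3.2 to $L'=T$ and $\mathcal G=\mathcal U\rtimes\mathcal G_L$; condition (∗) holds with $Z_1=0$. Reducing modulo $u$, we get
$$N(T)=(1+Z)g_0(T\otimes W),\qquad Z\in p^{-1}N(\mathfrak n_T),\quad g_0\in G_0(B).$$

We have $\varphi^{-1}(Z)=p\psi^{-1}(Z)\in N(\mathfrak n_T)$, so $Z$ preserves $\varphi(N(T))$. As $Z^2=0$, the lattice $\varphi(N(T))=(1-Z)\varphi(N(T))$ lies between $g_0(pT\otimes W)$ and $g_0(T\otimes W)$. We take for $\rho$ the linearized Frobenius $M\simeq\varphi(N(T))$ followed by $g_0^{-1}$. $\square$

**4.6. Remarks.** **(a)** Let $eh=p-1$. Suppose $T$ is the direct sum of a lattice without slope $0$ and a lattice without slope $h$. A basis compatible with the decomposition has $\mathrm{pr}\,\theta(\beta)=0$, so (i) holds for all families of tensors. This recovers the case (EC) of [Va, Thm. 1.2].

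**(b)** Let $eh<p-1$. We can apply Theorem 4.2 to $T\oplus\mathbb Z_p(-1)$ with $G=G_0$. The resulting isomorphism also respects Tate-twisted tensors and all Galois stable saturated submodules of $\mathcal T(T)$ of finite rank. So [Va, Cor. 1.4] extends to this range as well.

## 5. The highly ramified context

In this section $e$ and $h$ are arbitrary, and $n$ is the rank of $T$. We fix bases of $T$ and $\mathfrak M$. Let $A$ be the Frobenius matrix and let $Y\in GL_n(\mathcal O)$ be the matrix of $y$. It suffices to prove Theorem 1.4 with $N(T)$ in place of $M$.

**5.1. On periods.** Let $\Omega'$ be an algebraically closed valued extension of $k((u))$, with valuation ring $R'$. We embed $\mathcal O$ in $W(\Omega')$ compatibly with $\varphi$. The following fact is well known, cf. [Li]:
$$\mathfrak t,\ \ Y^{-1},\ \text{ and }\ \mathfrak t^hY\ \text{ have entries in }W(R').\tag{6}$$

We recall the argument. Each of these is a matrix $Z$ for which $\varphi(Z)-ZC$ or $\varphi(Z)-CZ$ has entries in $W(R')$, for some matrix $C$ over $W(R')$. Comparing valuations shows that $Z$ is integral modulo $p$. We subtract an integral lift, divide by $p$, and repeat.

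**5.2. Proof of 1.4 (a).** Put $A_0:=A(0)$ and $\xi_{-1}:=1$. For $m\ge0$ put
$$\xi_m:=A\varphi(A)\cdots\varphi^m(A)\,\big(A_0\sigma(A_0)\cdots\sigma^m(A_0)\big)^{-1}.$$
Then $\xi_m-\xi_{m-1}\in u^{p^m}p^{-(m+1)h}M_n(\mathfrak S)$. We substitute $u=p^hz$. The numbers $p^m-m-1$ are non-negative and tend to infinity. So the $\xi_m$ converge to some $\xi\in1+zM_n(W\langle z\rangle)$, and $\xi A_0=A\varphi(\xi)$ in $M_n(B[[u]])$.

The series $w:=\xi^{-1}s_\alpha$ satisfies $w=A_0\varphi(w)$, so it is constant. Thus $\xi s_\alpha(0)=s_\alpha$. For $z_0\in W^\times$ outside finitely many residue classes we have $\xi(z_0)\in GL_n(W)$. With $u_0:=p^hz_0$, we get an isomorphism $N(T)\simeq\mathfrak M/(u-u_0)$ that respects the tensors.

Let $\mathbf C$ be the completed algebraic closure of $B$, with valuation $v(p)=1$. Choose compatible roots $u_0^\flat=(u_0^{1/p^j})_j$, and map $\mathfrak S$ to $W(O_{\mathbf C}^\flat)$ by $u\mapsto[u_0^\flat]$. Let $\vartheta:W(O_{\mathbf C}^\flat)\to O_{\mathbf C}$ be Fontaine's map. As $E$ is Eisenstein,
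$$v(\vartheta(\varphi^{-j}E))=\min(1,eh/p^j).$$
If $eh=p^j$, this requires us to exclude one more residue class for $z_0$.

We have $\mathfrak t=\varphi^{-m}(\mathfrak t)\prod_{j=1}^m\varphi^{-j}(E)$. Reduction modulo $p$ shows that $v(\vartheta(\varphi^{-m}\mathfrak t))$ tends to $0$. Hence $v(\vartheta(\mathfrak t))=c$.

By (6), the matrix $\vartheta(Y^{-1})\xi(z_0)$ defines a map $N(T)\otimes O_{\mathbf C}\to T\otimes O_{\mathbf C}$ whose cokernel is killed by $p^c$. It respects the tensors. The isomorphisms that respect the tensors form a $B$-variety, whose algebraic points are dense in its $\mathbf C$-points. The required inclusions are open conditions, so they can be achieved over a finite extension of $B$.

For optimality, let $h=1$ and $K=B(\zeta_{p^s})$. Then $e=p^{s-1}(p-1)$ and $c=s$. Choose a generator of $\mathbb Z_p(-1)$, and let
$$T:=\{(a,b)\in\mathbb Z_p\oplus\mathbb Z_p(-1)\mid a\equiv b\bmod p^s\}.$$
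The projector $\epsilon$ onto the first summand preserves $M$, by Fitting's lemma. If the inclusions of 1.4 (a) hold for $\epsilon$ with an exponent $c_1$, then $p^{c_1}\epsilon$ preserves $T\otimes W'$. This forces $c_1\ge s$. $\square$

**5.3. Proof of 1.4 (b).** We take for $G$ the Zariski closure of the image of $\mathrm{Gal}(K)$; it fixes all the $v_\alpha$. Let $\mathcal X\subset GL_{n,B}$ be the variety of inverses of the points of the fibre of $\mathcal P_G$ at $u=0$. We must find a point of $\mathcal X(B)$ which, together with its inverse, has bounded denominators.

**5.3.1. Bounded equations.** The group $G$ is connected, since a semistable representation of $\mathrm{Gal}(K)$ with finite image is trivial. By Sen's theorem (see [Se]), $G_{\mathbf C}$ is generated by the $\mathrm{Aut}(\mathbf C/\mathbb Q_p)$-conjugates of the Hodge–Tate cocharacter.

So $G_{\mathbf C}$ and its translate $\mathcal X_{\mathbf C}$ are closures of images of polynomial maps in at most $n^2$ variables, of degree at most $n^2h$. By elimination theory [DS], the ideals of $G$ and $\mathcal X$ are generated in degrees bounded in terms of $n$ and $h$.

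**5.3.2. Lemma.** *For each $d$ there is $b=b(p,e,h,d)$ with the following property. Let $f$ be a polynomial over $W$ of degree at most $d$ that vanishes on $\mathcal X$. Then $p^bf$ lifts to a polynomial $\tilde f$ over $\mathfrak S$, of degree at most $d$, with $\tilde f(Y^{-1})=0$.*

*Proof:* Let $P:=\bigoplus_{j\le d}\mathrm{Sym}^j(T^n)$ be the module of polynomial functions of degree at most $d$ on $\mathrm{Hom}(T,\mathbb Z_p^n)$. Its weights lie in $[0,dh]$. Let $I\subset P$ be the saturated submodule of functions that vanish on $G$.

Then $f\in N(P)\cap N(I)[\frac1p]$, and the elements of $\mathfrak M(I)$ vanish at $Y^{-1}$. We apply 1.4 (a) to $I\oplus P$, endowed with the two projectors and the inclusion $I\to P$. As $I$ is saturated in $P$, this gives $p^bf\in N(I)$ with $b$ as required. $\square$

**5.3.3. Passage to a limit.** Suppose 1.4 (b) fails for some $p,e,h,n$. For each $i\ge1$ choose a counterexample to the bound $c'=i$, and index all its data by $i$. Fix a non-principal ultrafilter. Let $k_\infty$ be the ultraproduct of the fields $k_i$, and put $B_\infty:=W(k_\infty)[\frac1p]$.

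The homomorphism $\prod_i\mathfrak S_i\to\mathfrak S_\infty:=W(k_\infty)[[u]]$ takes $(E_i)$ to an Eisenstein polynomial. It takes $(A_i)$ to the Frobenius matrix $A_\infty$ of a Breuil–Kisin module of height in $[0,h]$.

Let $G_\infty$ be the Zariski closure of the Galois image of this module; it is connected by Lemma 2.4.2. Define $\mathcal X_\infty$ from $\mathcal P_{G_\infty}$ as above. Torsors under connected linear groups over $B_\infty$ are trivial, by Steinberg's theorem [St]. So there is a point $z\in\mathcal X_\infty(B_\infty)$.

Let $(f_i)$ be polynomials of bounded degree over the rings $W(k_i)$, with $f_i$ vanishing on $\mathcal X_i$. We claim that their image $f_\infty$ over $W(k_\infty)$ vanishes at $z$.

Let $R'_i$ be as in Subsection 5.1, and let $R'_\infty$ be their ultraproduct modulo the ideal $\bigcap_j(u^j)$. It is a valuation ring that contains $k_\infty[[u]]$, and its field of fractions is algebraically closed. By (6), the sequence $(Y_i^{-1})$ has an image $C\in M_n(W(R'_\infty))$.

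We have $\varphi(C)=CA_\infty$. Modulo $p$ we also have $\det(C)^{p-1}=\det(A_\infty)\ne0$. So $C=Y_\infty^{-1}$ for a suitable basis of the limit lattice.

The lifts $\tilde f_i$ of Lemma 5.3.2 give a lift $\tilde f_\infty$ of $p^bf_\infty$ with $\tilde f_\infty(Y_\infty^{-1})=0$. Its coefficients lie in $\mathfrak S_\infty$, so it also vanishes at all Galois conjugates of $Y_\infty^{-1}$. By Zariski density and flatness, it vanishes on the inverse of $\mathcal P_{G_\infty}$. Setting $u=0$ proves the claim.

**5.3.4. End of the proof.** Let $W^*$ be the ultraproduct of the rings $W(k_i)$. Then $\mathcal V:=W^*[\frac1p]$ is a henselian valuation ring with residue field $B_\infty$.

By 5.3.1 and [DS], the groups $G_i$ and the varieties $\mathcal X_i$ define an algebraic subgroup of $GL_n$ over $\mathrm{Frac}(\mathcal V)$ and a torsor under it. Let $G^*$ and $\mathcal X^*$ be their schematic closures in $GL_{n,\mathcal V}$. They are flat and of finite type over a valuation ring, hence finitely presented [RG, Cor. 3.4.7]. The group scheme $G^*$ is smooth, because $\mathcal V$ is a $\mathbb Q$-algebra.

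By the claim of 5.3.3, $z\in\mathcal X^*(B_\infty)$. So $\mathcal X^*$ is faithfully flat over $\mathcal V$. The isomorphism $G^*\times\mathcal X^*\simeq\mathcal X^*\times\mathcal X^*$ holds generically, and it extends by flatness. Thus $\mathcal X^*$ is a $G^*$-torsor, and so it is smooth.

By Hensel's lemma, $z$ lifts to a point of $\mathcal X^*(\mathcal V)$. This point and its inverse have entries in $p^{-m}W^*$ for some integer $m$. Hence, for infinitely many $i$, the set $\mathcal X_i(B_i)$ contains a point which, together with its inverse, has entries in $p^{-m}W(k_i)$. For $i\ge m$ this contradicts our choice. $\square$
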